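\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title[A short proof of Pasten's injectivity theorem]{A short proof of Pasten's injectivity theorem for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Pasten constructed regular functions on products of two affine elliptic curves that are injective on the rational points over a number field. We give a short proof of his theorem. It keeps the theorem of Faltings on sub-varieties of abelian varieties, and replaces all the value distribution theory by a comparison of four Laurent coefficients at one pole. The same argument lowers the required exponent from $n\ge 9$ to the optimal $n\ge 3$, and it yields injective functions on products with any number of factors.
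\end{abstract}

\maketitle


\section{Introduction}

\subsection{Results} Friedman asked whether a polynomial with rational coefficients can map $\Q\times\Q$ injectively to $\Q$, and Zagier proposed $x_1^7+3x_2^7$ as a candidate; see \cite[Remarque 10]{Cornelissen}. Pasten \cite[Theorem 1.1]{Pasten} solved the analogous problem in which the affine line is replaced by an open subset of an elliptic curve. The purpose of this note is to give a simpler proof of his theorem. We obtain it in the following form, where the original hypothesis $n\ge 9$ is relaxed to $n\ge 3$.

\begin{theorem}\label{ThmIntro} Over a number field $k$, consider an affine curve
$$
C:\ y^2=x^3+ax+b,\qquad a,b\in k,\quad 4a^3+27b^2\ne 0,
$$
and the function $P=\alpha x+\beta y$ on $C$, where $\alpha,\beta\in k^\times$.
\begin{itemize}
\item[(i)] Only finitely many pairs of distinct points of $C(k)$ have the same image under $P$.
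\item[(ii)] Take $\gamma\in k-\{-1,0,1\}$ and an integer $n\ge 3$ such that $k$ contains no $n$-th root of unity other than $1$. Suppose that $P$ is injective on $U(k)$, where $U$ is a non-empty Zariski open subset of $C$ defined over $k$. Then only finitely many pairs of distinct points of $U(k)\times U(k)$ have the same image under
$$
f(q_1,q_2)=P(q_1)^n+\gamma\cdot P(q_2)^n.
$$
\end{itemize}
In particular, each of the two maps becomes injective once a finite set is removed from its domain.
\end{theorem}

The range of exponents cannot be enlarged, see Remark \ref{RmkSharp}. The method also gives the next statement, whose case $r=2$ is \cite[Corollary 1.2]{Pasten}.

\begin{corollary}\label{CoroDim} Given an elliptic curve $E$ of positive rank over a number field $k$ and an integer $r\ge 1$, there are a non-empty affine open set $V\subseteq E$ and a morphism $f:V^r\to\A^1_k$, both defined over $k$, such that $V(k)^r$ is Zariski dense in $V^r$ and $f$ is injective on $V(k)^r$.
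\end{corollary}

Here is the idea. In both items of Theorem \ref{ThmIntro}, a failure of injectivity is a rational solution of an equation $\sum_j c_jP(q_j)^n=0$. By a theorem of Faltings, all but finitely many solutions can be moved along a straight line in the universal cover of a power of the elliptic curve, without ceasing to satisfy the equation. We follow that line until a chosen coordinate reaches the pole of $P$. The polar parts must then cancel, and their leading coefficients show that cancellation only takes place among coordinates that arrive at the pole at the same time and with the same velocity. Such coordinates were equal from the start.

The computation at the pole is Lemma \ref{LemmaPole}. It is combined with Faltings' theorem in Section \ref{SecArithmetic}, and the statements above are deduced in Section \ref{SecApplications}.

\subsection{Previous work} For Friedman's question itself, Cornelissen \cite{Cornelissen} derived a positive answer from the four-term $abc$-conjecture, and Poonen \cite{Poonen} derived one from the Bombieri--Lang conjecture.

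The only earlier proof of Pasten's theorem that we know is the original one. It first shows that $P$ is a \emph{strong uniqueness function} for holomorphic maps from $\C$ to the elliptic curve, using Picard's theorems and a description of the algebraically degenerate entire curves in the square of that curve. Item (i) then comes from a genus argument and the Mordell conjecture. For item (ii), Faltings' theorem on sub-varieties of abelian varieties leaves the task of determining certain translates of abelian varieties. This is achieved by means of Zariski dense entire curves, the hyperbolicity of Fermat curves, Hayman's theorem \cite{Hayman} on entire curves in Fermat surfaces of degree $n\ge 9$, and a discussion of the degenerate cases.

We take two ideas from \cite{Pasten}. One is the use of Faltings' theorem on sub-varieties of abelian varieties. It is our only deep input, and as in \cite{Pasten} it leaves the finite exceptional sets ineffective. The other is the comparison of two Laurent coefficients of $\alpha\wp+\beta\wp'/2$ that ends the proof of \cite[Theorem 2.1]{Pasten}, which is essentially the case $n=1$, $s=2$ of Lemma \ref{LemmaPole}. Our observation is that such a comparison can be made directly in the four-term equation. This makes all the other steps listed above unnecessary, and both items become instances of one statement.

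Closest in technique among later works is that of Caro and Garcia-Fritz \cite{CaGF}. They study three-term linear relations between $x$-coordinates by lifting translates of elliptic curves to affine maps and examining poles and Laurent coefficients of $\wp$. Their classification rests on comparing the full lattices of poles, while a single pole is enough in our situation. For other applications of the Mordell--Lang conjecture to additive questions on values of functions, see \cite{Choi, HMS}.

On the way to his theorem, Pasten proves item (ii), with $n\ge 9$, for an arbitrary strong uniqueness function \cite[Theorem 3.2]{Pasten}. We do not need that statement, but for completeness Appendix \ref{SecAppendix} recovers it too, again without value distribution theory.


\section{Linear relations between elliptic functions}\label{SecPole}

In this section $C$ and $P=\alpha x+\beta y$ are as in Theorem \ref{ThmIntro}, but with complex coefficients, and $E$ is the projective closure of $C$. There is a lattice $\Lambda\subseteq\C$ whose Weierstrass function gives a surjective holomorphic homomorphism
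$$
w:\C\to E(\C),\qquad w(z)=\left(\wp(z),\tfrac12\wp'(z)\right),
$$
with kernel $\Lambda$. For an integer $n\ge 1$ put $F=(P\circ w)^n$. This function is $\Lambda$-periodic and holomorphic outside $\Lambda$. From $\wp(z)=z^{-2}+O(z^2)$ and $\frac12\wp'(z)=-z^{-3}+O(z)$ we get
\begin{equation}\label{EqLaurent}
F(z)=z^{-3n}\left((\alpha z-\beta)^n+O(z^4)\right).
\end{equation}
Call a pair of positive integers $(n,s)$ \emph{admissible} if $s\le 3n$ and the coefficient of $z^{m-3n}$ in $F$ is non-zero for $m=0,\dots,s-1$. Since $\alpha\beta\ne0$, the binomial theorem and \eqref{EqLaurent} show that
\begin{equation}\label{EqAdm}
(1,2)\mbox{ is admissible, and }(n,4)\mbox{ is admissible for all }n\ge 3.
\end{equation}

\begin{lemma}\label{LemmaPole} Let $(n,s)$ be admissible. Suppose that $c_j,\lambda_j\in\C$ and $\mu_j\in\C-\Lambda$ satisfy
\begin{equation}\label{EqRelation}
\sum_{j=1}^s c_jF(\lambda_jz+\mu_j)=0
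\end{equation}
as an identity of meromorphic functions of $z$. Let $i$ be an index with $\lambda_i\ne 0$, and put
$$
J=\{j:\ \lambda_j=\lambda_i\mbox{ and }\mu_j\equiv\mu_i \bmod\Lambda\}.
$$
Then $\sum_{j\in J}c_j=0$.
\end{lemma}
\begin{proof} Put $z_0=-\mu_i/\lambda_i$ and $S=\{j:\lambda_jz_0+\mu_j\in\Lambda\}$. Then $i\in J=\{j\in S:\lambda_j=\lambda_i\}$. For $j\in S$ we have $\lambda_j\ne0$, because $\mu_j\notin\Lambda$.

Substitute $z=z_0+t$ in \eqref{EqRelation}. The terms with $j\notin S$ are holomorphic at $t=0$. Hence so is the sum of the others, which by periodicity is $\sum_{j\in S}c_jF(\lambda_jt)$. For $0\le m<s$ the exponent $m-3n$ is negative, so the coefficient of $t^{m-3n}$ in this sum vanishes. Dividing by the corresponding non-zero coefficient of $F$, we find
$$
\sum_{j\in S}c_j\lambda_j^{m-3n}=0\qquad (0\le m<s).
$$
Therefore $\sum_{j\in S}c_j\lambda_j^{-3n}Q(\lambda_j)=0$ for every polynomial $Q$ of degree less than $s$. The choice $Q(X)=\prod_{j\in S-J}(X-\lambda_j)$ leaves
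$$
\lambda_i^{-3n}Q(\lambda_i)\sum_{j\in J}c_j=0,
$$
and $Q(\lambda_i)\ne 0$.
\end{proof}


\section{Arithmetic results}\label{SecArithmetic}

From now on $k$ is a number field with a fixed embedding in $\C$. We use the following standard form of Faltings' theorem \cite{Faltings1, Faltings2}.

\begin{theorem}[Faltings]\label{ThmFaltings} If $A$ is an abelian variety over $k$, then the Zariski closure in $A_\C$ of any subset of $A(k)$ is a finite union of translates of abelian sub-varieties.
\end{theorem}

Let $C$ and $P$ be as in Theorem \ref{ThmIntro}, and keep the notation of Section \ref{SecPole}.

\begin{theorem}\label{ThmCancel} Let $(n,s)$ be admissible and let $c_1,\dots,c_s\in k$. There is a finite set $T\subseteq C(k)$ with the following property. Whenever $(q_1,\dots,q_s)\in C(k)^s$ satisfies
\begin{equation}\label{EqDiagonal}
c_1P(q_1)^n+\dots+c_sP(q_s)^n=0
\end{equation}
and $i$ is an index with $q_i\notin T$, there is a set of indices $J$ containing $i$ such that
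$$
\sum_{j\in J}c_j=0\quad\mbox{ and }\quad q_j=q_i\ \mbox{ for all }j\in J.
$$
\end{theorem}
\begin{proof} Let $Z$ be the Zariski closure in $E^s_\C$ of the set of solutions of \eqref{EqDiagonal} in $C(k)^s$. As \eqref{EqDiagonal} is a closed condition on $C^s$, it holds at every point of $Z\cap C(\C)^s$. By Theorem \ref{ThmFaltings}, $Z$ is the union of finitely many translates $Y$ of abelian sub-varieties. Let $T$ consist of the points of $C(k)$ that occur as the value of a constant coordinate projection $Y\to E$, for one of these $Y$. This is a finite set.

Consider a solution $q=(q_1,\dots,q_s)\in C(k)^s$ with $q_i\notin T$, and one of the translates $Y$ that contains it. Write $q_j=w(\mu_j)$ with $\mu_j\in\C-\Lambda$. The abelian variety $Y-q$ is the image of its tangent space, a linear subspace $L\subseteq\C^s$, under $w\times\dots\times w$. Since $q_i\notin T$, the $i$-th coordinate is not constant on $Y$, so there is $(\lambda_1,\dots,\lambda_s)\in L$ with $\lambda_i\ne 0$. The point
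$$
\left(w(\lambda_1z+\mu_1),\dots,w(\lambda_sz+\mu_s)\right)
$$
lies in $Y$ for all $z\in\C$, and in $C(\C)^s$ for $z$ near $0$. Thus \eqref{EqRelation} holds near $0$, hence identically. The set $J$ of Lemma \ref{LemmaPole} has the required properties, since $\mu_j\equiv\mu_i\bmod\Lambda$ means $q_j=q_i$.
\end{proof}


\section{Applications}\label{SecApplications}

\begin{proof}[Proof of Theorem \ref{ThmIntro}] (i) By \eqref{EqAdm} we may apply Theorem \ref{ThmCancel} with exponent $1$ and coefficients $(1,-1)$. If $P(q_1)=P(q_2)$ and $(q_1,q_2)\notin T^2$, then $J$ can only be $\{1,2\}$, so $q_1=q_2$.

(ii) By \eqref{EqAdm} we may apply Theorem \ref{ThmCancel} with exponent $n$ and coefficients $(1,\gamma,-1,-\gamma)$. Suppose that $f(q_1,q_2)=f(q_3,q_4)$, where $(q_1,q_2,q_3,q_4)\in U(k)^4$ lies outside the finite set $T^4$. As $\gamma\notin\{-1,0,1\}$, the only non-empty sets $J$ with $\sum_{j\in J}c_j=0$ are $\{1,3\}$, $\{2,4\}$ and their union. Hence $q_1=q_3$ or $q_2=q_4$. In either case, both sides of
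$$
P(q_1)^n-P(q_3)^n=\gamma\cdot\left(P(q_4)^n-P(q_2)^n\right)
$$
are zero. By hypothesis, the $n$-th power map is injective on $k$ and $P$ is injective on $U(k)$. Therefore $(q_1,q_2)=(q_3,q_4)$.
\end{proof}

This completes the proof of Pasten's theorem. The rest of the note consists of complements.

\begin{remark}\label{RmkSharp} The condition on roots of unity rules out $n=2$, and item (ii) is false for $n=1$. Indeed, let $\omega$ be a primitive cube root of unity, and take $k=\Q(\omega)$, $\gamma=\omega$ and $C:y^2=x^3-2$. The set $C(k)$ is infinite, as $(3,5)$ has infinite order. For every $(x,y)\in C(k)$ we have
$$
P(x,y)+\omega P(x,y)=P(\omega x,y)+\omega P(\omega^2x,y).
$$
So, whatever $U$ is, $f$ is not injective on the complement of any finite subset of $U(k)\times U(k)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{CoroDim}] Let $C\subseteq E$ be a short Weierstrass model and take $P=x+y$. Then $F(z)=(-z^{-3})^n(1+g(z))^n$ with $g(z)=-z+O(z^4)$ independent of $n$. The coefficient of $z^m$ in $(1+g)^n=\sum_l\binom{n}{l}g^l$ is a polynomial in $n$ with leading term $(-n)^m/m!$. Hence $(n,2r)$ is admissible for all large $n$, and we fix such an $n$.

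Apply Theorem \ref{ThmCancel} with $c_j=2^j$ and $c_{r+j}=-2^j$ for $1\le j\le r$, and put
$$
V=C-T,\qquad f(q_1,\dots,q_r)=\sum_{j=1}^r2^jP(q_j)^n.
$$
Suppose that $f(q_1,\dots,q_r)=f(q_{r+1},\dots,q_{2r})$ with all $q_j\in V(k)$, and let $i\le r$. By uniqueness of binary expansions, a set $J$ with $i\in J$ and $\sum_{j\in J}c_j=0$ also contains $r+i$. So $q_i=q_{r+i}$, which proves injectivity. Finally, $V(k)$ is infinite, so $V(k)^r$ is Zariski dense in $V^r$.
\end{proof}


\appendix
\section{Arbitrary strong uniqueness functions}\label{SecAppendix}

Nothing above depends on this appendix. In the terminology of \cite{Pasten}, a rational function $P$ on an elliptic curve $E$ is a \emph{strong uniqueness function} if two non-constant holomorphic maps $h_1,h_2:\C\to E$ are equal as soon as $P\circ h_1\in\C^\times\cdot(P\circ h_2)$. Such a $P$ is non-constant.

\begin{theorem}[{\cite[Theorem 3.2]{Pasten}}]\label{ThmGeneral} For $n\ge 9$, item (ii) of Theorem \ref{ThmIntro} remains true when $E$ is any elliptic curve over $k$, $P\in k(E)$ is any strong uniqueness function, and $U\subseteq E$ is a non-empty Zariski open set defined over $k$ such that $P$ is regular on $U$ and injective on $U(k)$.
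\end{theorem}

Let $w$ and $\Lambda$ be as in Section \ref{SecPole}. The role of Lemma \ref{LemmaPole} is now played by the following fact. Its proof is the classical Wronskian argument for function fields, cf. \cite{BrMa, Voloch}.

\begin{lemma}\label{LemmaWronskian} Let $s\le 4$ and $n\ge 9$. If $g_1,\dots,g_s$ are non-zero, pairwise non-proportional meromorphic functions on $\C/\Lambda$, then $g_1^n,\dots,g_s^n$ are linearly independent over $\C$.
\end{lemma}
\begin{proof} If not, pass to a minimal dependent subfamily, so that $2\le s\le 4$. Any $s-1$ of the $g_j^n$ then form a basis of the same vector space. Their Wronskians with respect to $z$ are therefore non-zero constant multiples of one non-zero elliptic function $W$.

For $p\in\C$ put $m_j(p)=\operatorname{ord}_pg_j$ and $m(p)=\min_jm_j(p)$. Omit an index attaining this minimum, and let $u=(z-p)^{nm(p)}$. Up to a constant, $W$ is $u^{s-1}$ times the Wronskian of the remaining functions $g_j^n/u$. These are holomorphic at $p$, and their derivatives of orders $0,1,2$ vanish there to order at least $(n-2)(m_j(p)-m(p))$. Hence
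$$
\operatorname{ord}_pW\ge (s-1)n\,m(p)+(n-2)\sum_{j=1}^s\left(m_j(p)-m(p)\right)=(n-2)\sum_{j=1}^sm_j(p)+(2s-n)m(p).
$$
The orders of a non-zero elliptic function add up to $0$. Summing over $p$ modulo $\Lambda$ thus gives $0\ge(2s-n)\sum_pm(p)$. But $2s-n<0$, and also $\sum_pm(p)<\sum_pm_1(p)=0$ because the non-constant function $g_1/g_2$ has a zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}] It is enough to establish the conclusion of Theorem \ref{ThmCancel} for this $P$, with $s=4$ and with $U$ in place of $C$, since the deduction of item (ii) in Section \ref{SecApplications} then applies unchanged. Define $T$ as in the proof of Theorem \ref{ThmCancel}. Given a solution $q\in U(k)^4$ with $q_i\notin T$, define $Y$, $L$ and the $\mu_j$ as there (now $\mu_j\in\Lambda$ is allowed).

By Poincar\'e's reducibility theorem, $Y-q$ is the image of an endomorphism of $E^4_\C$. So $L$ is spanned by the columns of a matrix whose entries $\lambda$ satisfy $\lambda\Lambda\subseteq\Lambda$. Choose a column $(\lambda_1,\dots,\lambda_4)$ with $\lambda_i\ne 0$, and put $h_j(z)=w(\lambda_jz+\mu_j)$. Since $P$ is regular at $h_j(0)=q_j$, the $g_j=P\circ h_j$ are meromorphic functions on $\C/\Lambda$. As before $\sum_jc_jg_j^n=0$, and $g_i$ is non-constant.

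Let $J=\{j:g_j\in\C^\times\cdot g_i\}$. After discarding the $g_j$ that are zero and collecting the proportional ones, Lemma \ref{LemmaWronskian} gives $\sum_{j\in J}c_jg_j^n=0$. For $j\in J$ the map $h_j$ is non-constant, so $h_j=h_i$ by the hypothesis on $P$. It follows that $\sum_{j\in J}c_j=0$, and evaluation at $z=0$ gives $q_j=q_i$ for all $j\in J$.
\end{proof}


\end{document}
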